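\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[tm]{Assumption}
\newtheorem{definition}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of the compactification theorem]{A short proof of the compactification theorem for $\Gm$-actions over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the compactification theorem for $\Gm$-actions, due to C.~Simpson over the complex numbers and to M.~A.~de Cataldo and S.~Zhang over a universally Japanese ring. The proof follows the signs of finitely many affine functions of one variable, and uses no blow-ups, no stacks and no existence theorem for quotients. It works over any base scheme, for proper schemes covered by invariant affine open sets, and it yields a universal geometric quotient.
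\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The compactification of the moduli space of flat connections on a complex curve rests on a theorem of C.~Simpson about quotients by $\Gm$ \cite[Thm.~11.1]{Si}. In order to treat the Hodge, de Rham and Dolbeault moduli spaces in positive and mixed characteristic, M.~A.~de Cataldo and S.~Zhang extended this theorem to schemes over a universally Japanese ring. The extension is their Compactification Theorem~I \cite[Thm.~2.6]{dCZ}, and our purpose is to give a short proof of it.

The theorem concerns a projective $S$-scheme $X$ with a $\Gm$-action. The fixed locus is split into two closed parts $V_+$ and $V_-$, and no orbit runs from $V_-$ to $V_+$. The assertion is that the orbits running from $V_+$ to $V_-$ form an open set $U$, which has a geometric quotient proper over $S$. Simpson's idea is that an orbit degenerates to a chain of orbits, and that a chain from $V_+$ to $V_-$ has exactly one link in $U$. In \cite{dCZ} the chain is obtained from an equivariant resolution of a surface.

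We keep this idea and do without the surface. Let $x$ be a point of $X$ over an algebraically closed field $K$ with a valuation $v$. If $f$ is a function of weight $n$, then
\[
v\bigl(f(a\cdot x)\bigr)=v\bigl(f(x)\bigr)+n\,v(a)\qquad(a\in K^\times).
\]
The signs of finitely many of these expressions locate the reduction of every translate $a\cdot x$. This shows that $U$ is open. It also shows that, for $x$ in $U$, there is exactly one value of $v(a)$ for which $a\cdot x$ reduces into $U$. The existence of this value gives the universal closedness of $U/\Gm$. Its uniqueness gives the separatedness, because $U\to U/\Gm$ locally has a slice that is finite over the quotient. The same slice shows that the quotient is geometric.

Over a field, results of this kind go back to A.~Bia\l ynicki-Birula and J.~\'Swi\k{e}cicka \cite{BSw}, and in the analytic setting to A.~Bia\l ynicki-Birula and A.~J.~Sommese \cite{BSo}. Recent proofs over a field, by means of stacks, are due to J.~Heinloth and X.~Zhang \cite{HZ} and to X.~Zhang \cite{Zh}. The closest to ours is \cite{HZ}, which already uses valuations of coordinates for part of the argument; see Remark~\ref{comp HZ}.

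The results are stated in \S\ref{statements}. The main one, Theorem~\ref{main}, is proved in \S\ref{proof}. In \S\ref{consequences} we deduce Theorems~\ref{second} and~\ref{third}, which are the forms of the theorem applied to moduli spaces in \cite[\S4]{dCZ}. We do not revisit those applications.

\section{Statement of the main results}\label{statements}

\subsection{Compactification and projectivity results}

Let $S$ be any scheme. We write $\Gm$ for the multiplicative group over $S$. All actions and morphisms are over $S$.

\begin{ass}[\bf Setup]\label{setup}
The scheme $X$ is proper over $S$ and carries a $\Gm$-action. Moreover, $S$ is covered by affine open sets whose preimages in $X$ are unions of invariant affine open sets.
\end{ass}

The second condition holds whenever $X/S$ has a linearized relatively ample line bundle (Lemma~\ref{ample}).

{\bf Limits.}
Let $V\subseteq X$ be the closed subscheme of fixed points. If $x$ is a point of $X$ with values in a field $F$, then the orbit map $t\mapsto t\cdot x$ extends uniquely to $\PP^1_F$. We denote its values at $0$ and $\infty$ by $x^0$ and $x^\infty$. These points lie in $V(F)$, depend only on the orbit of $x$, and are compatible with extensions of $F$.

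\begin{definition}[\bf Admissible partitions]\label{adm}
A partition $V=V_+\sqcup V_-$ into two closed subsets is \emph{admissible} if no point $x$ has $x^0\in V_-$ and $x^\infty\in V_+$. Given such a partition, we define the invariant subsets
\begin{gather*}
Y_+=\{x\in X: x^\infty\in V_+\},\qquad Y_-=\{x\in X: x^0\in V_-\},\\
U=X\setminus(Y_+\cup Y_-)=\{x\in X: x^0\in V_+,\ x^\infty\in V_-\}.
\end{gather*}
Note that $U$ contains no fixed point.
\end{definition}

{\bf Quotients.}
An invariant morphism $\pi:T\to Q$ is a \emph{geometric quotient} if each geometric fiber is exactly one orbit, $Q$ has the quotient topology, and $\mathcal O_Q$ is the sheaf of invariants of $\pi_*\mathcal O_T$. It is \emph{universal} (resp.\ \emph{uniform}) if this remains true after every (resp.\ every flat) base change $Q'\to Q$ \cite[Defs.~0.6, 0.7]{GIT}.

\begin{tm}[\bf Compactification Theorem I]\label{main}
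Let $X/S$ be as in Assumption~\ref{setup}, and let $V=V_+\sqcup V_-$ be an admissible partition. Then:
\begin{enumerate}
\item the sets $Y_+$ and $Y_-$ are closed, so that $U$ is open;
\item there is a universal geometric quotient $U\to U/\Gm$, and $U/\Gm$ is a scheme of finite type over $S$;
\item $U/\Gm$ is universally closed over $S$;
\item $U/\Gm$ is separated, and hence proper, over $S$.
\end{enumerate}
\end{tm}

\begin{tm}[\bf Compactification Theorem II]\label{second}
Let $Z$ be an $S$-scheme of finite type with a $\Gm$-action and a linearized relatively ample line bundle. Assume that its fixed locus $W$ is proper over $S$, and that every point of $Z$ has a limit in $Z$ as $t\to0$. Then the points with no limit in $Z$ as $t\to\infty$ form an open set $U$, which has a universal geometric quotient proper over $S$.
\end{tm}

\begin{tm}[\bf Projectivity Theorem]\label{third}
Let $S$ be noetherian, and let $U\subseteq Z$ and $U'\subseteq Z'$ be as in Theorem~\ref{second}. Let $h:Z\to Z'$ be an equivariant morphism with $h^{-1}(U')=U$. Then the induced morphism $U/\Gm\to U'/\Gm$ is projective. In particular, $U/\Gm$ is projective over $S$ if $U'/\Gm$ is.
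\end{tm}

\subsection{Comparison with earlier proofs}

\begin{rmk}[\bf Comparison with \cite{Si} and \cite{dCZ}]\label{comp dCZ}
Theorem~\ref{main} contains \cite[Thm.~2.6]{dCZ}. There, $S$ is a noetherian scheme over a base $B$, and $X/S$ is projective with a linearized ample line bundle. An action of $\mathbb G_{m,B}$ on $X$ covering the trivial action on $S$ is an action of $\mathbb G_{m,S}$, so Assumption~\ref{setup} holds by Lemma~\ref{ample}. The set $V_+$ is required there to be closed downwards for the order generated by the relations $x^0\le x^\infty$, so the partition is admissible. The sets $Y_\pm$ are defined there as images of concentrator schemes, and field-valued points show that they agree with ours. Finally, a universal geometric quotient is uniform.

The proof in \cite[\S3]{dCZ}, which follows Simpson's, resolves the indeterminacy of a rational map $\PP^1_R\dashrightarrow X_R$ over a discrete valuation ring $R$. It lifts the action through the blow-ups and normalizations, and determines the special fiber by induction. Lemma~\ref{chain} replaces all of this. Lemma~\ref{slice} replaces both the use of Seshadri's invariant theory over a base and the dimension arguments in the proof of separatedness.
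\end{rmk}

\begin{rmk}[\bf Comparison with \cite{HZ} and \cite{Zh}]\label{comp HZ}
These papers concern normal varieties over a field. In other respects they go further than we do: they treat good quotients and converse statements, and \cite{HZ} treats tori of any rank. Both rely on the existence theorem for moduli spaces of algebraic stacks \cite{AHH}.

In \cite[Prop.~2.6]{HZ}, the reductions of the translates of a point are computed from the valuations of its projective coordinates. This computation is also standard in tropical geometry \cite[\S4]{Ka}, \cite[\S9]{Gu}, and Lemma~\ref{chain} is a version of it in affine charts. Heinloth and Zhang deduce from it the openness of $U$ and the existence part of the valuative criterion, as we do. To obtain the quotient and its separatedness \cite[Thm.~3.1]{HZ}, they then verify the conditions of $\Theta$-reductivity and $S$-completeness of \cite{AHH}, the latter on an equivariant blow-up of a surface.

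Our simplification is that this second half can be dropped. The computation that finds a translate also gives its uniqueness, and a finite slice turns this into separatedness. The slice itself is the one familiar from the charts of weighted projective spaces.
\end{rmk}

\section{Proof of the Compactification Theorem I}\label{proof}

We begin with two remarks on a geometric quotient $\pi:T\to Q$. First, an invariant open set $T'\subseteq T$ is a union of fibers. Hence $\pi(T')$ is open and $T'\to\pi(T')$ is a geometric quotient, universal if $\pi$ is. Second, geometric quotients are categorical \cite[Prop.~0.1]{GIT}, hence unique up to unique isomorphism. It follows that universal geometric quotients of the members of an invariant open cover glue to a universal geometric quotient of their union.

In particular, Theorem~\ref{main} is local on $S$. In this section we assume that $S=\Spec\Lambda$ is affine.

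\subsection{Preparatory lemmata}\label{prep}

\begin{lm}[\bf Invariant affine open sets]\label{ample}
A proper $S$-scheme $X$ with a $\Gm$-action and a linearized ample line bundle $L$ is covered by invariant affine open sets.
\end{lm}

\begin{proof}
Given $x\in X$, some section of some $L^n$, $n>0$, does not vanish at $x$. The module $H^0(X,L^n)$ is graded by weight, so we may take this section $s$ to be homogeneous. Its nonvanishing locus $X_s$ is invariant. It is affine because a power of $s$ is one of the coordinates of a closed embedding $X\subseteq\PP^N_S$.
\end{proof}

An action on $\Spec A$ is the same as a grading $A=\bigoplus_{n\in\Z}A_n$ of the $\Lambda$-algebra $A$. Here $f$ has weight $n$ if $f(t\cdot x)=t^nf(x)$.

\begin{lm}[\bf A finite slice]\label{slice}
Let $A$ be a finitely generated graded $\Lambda$-algebra with a homogeneous unit $u$ of weight $d>0$. Let $\pi:\Spec A\to\Spec A_0$ be the natural morphism, and let $\Sigma=\Spec A/(u-1)$. Then:
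\begin{enumerate}
\item $A_0$ is finitely generated over $\Lambda$, and $\Sigma$ is finite over $\Spec A_0$;
\item each geometric fiber of $\pi$ is a single orbit, and this orbit meets $\Sigma$;
\item $\pi$ is a universal geometric quotient.
\end{enumerate}
\end{lm}

\begin{proof}
For $f\in A_n$, put $\tilde f=f^du^{-n}\in A_0$.

(1) Let $f_1,\dots,f_r$ be homogeneous generators of $A$. On $\Sigma$ we have $f_i^d=\tilde f_i$, so $\Sigma$ is finite over $\Spec A_0$. The module $A_0$ is spanned by the monomials of weight zero in the $f_i$. Dividing their exponents by $d$, we see that $A_0$ is generated by the $\tilde f_i$ and by the finitely many monomials $u^ef_1^{e_1}\cdots f_r^{e_r}$ of weight zero with $e\in\Z$ and $0\le e_i<d$.

For any $A_0$-algebra $B$, the graded $B$-algebra $A\otimes_{A_0}B$ satisfies the hypotheses of the lemma, and its part of weight zero is $B$. So in (2) we may assume that $A_0=F$ is an algebraically closed field, and in (3) we may omit the word ``universal''.

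(2) The algebra $A$ is nonzero, so it has an $F$-point. A homogeneous element $f$ is nilpotent if $\tilde f=0$, and is a unit otherwise. Let $z$ be a homogeneous unit of least positive weight. Its weight divides that of every homogeneous unit, so each of these is a scalar times a power of $z$. An $F$-point is therefore determined by the value of $z$ at it. Both $z$ and $u$ take all values in $F^\times$ on any orbit, and (2) follows.

(3) By (1) and (2), the morphism $\Sigma\to\Spec A_0$ is closed and surjective. Hence a subset of $\Spec A_0$ whose preimage under $\pi$ is closed is itself closed. For $g\in A_0$, the ring of invariant functions on $\Spec A_g$ is $(A_g)_0=(A_0)_g$. Together with (2), this proves (3).
\end{proof}

{\bf Test rings.}
A \emph{test ring} is a valuation ring $R$ over $\Lambda$ that is not a field and whose fraction field $K$ is algebraically closed. We denote its residue field by $k$ and its valuation by $v:K^\times\to\Gamma$. The value group $\Gamma=v(K^\times)$ is a nonzero ordered $\mathbb Q$-vector space. We use the following general facts \cite[Tags 0903, 01J8, 01KF, 01L0]{St}, in which $T$ is a quasi-compact and quasi-separated $S$-scheme.
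\begin{enumerate}
\item[(V1)] A constructible set $Y\subseteq T$ is closed if, for all test rings $R$, every morphism $\Spec R\to T$ that sends the generic point into $Y$ also sends the closed point into $Y$.
\item[(V2)] The scheme $T$ is universally closed (resp.\ separated) over $S$ if the map $T(R)\to T(K)$ is surjective (resp.\ injective) for all test rings $R$.
\end{enumerate}
These facts are usually stated with all valuation rings $R_0$. Test rings suffice. Indeed, if $K_0\ne R_0$ is the fraction field, then $R_0=R\cap K_0$ for a test ring $R$ with fraction field $\ov{K_0}$. An affine neighborhood of the image of the closed point then shows that $T(R_0)=T(R)\times_{T(K)}T(K_0)$.

\subsection{The reductions of an orbit}

From now on $X$ and $V_\pm$ are as in Theorem~\ref{main}. Shrinking $S$, we fix a finite cover of $X$ by invariant affine open sets, which we call \emph{charts}. For each chart we fix finitely many homogeneous generators of its $\Lambda$-algebra, which we call its \emph{coordinates}. In a chart, $V$ is cut out by the coordinates of nonzero weight. Limits are computed by the following rule, in which $C$ is a chart and $x$ is a field-valued point of $X$.
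\begin{enumerate}
\item[$(*)$] We have $x^0\in C$ if and only if $x\in C$ and the coordinates of negative weight vanish at $x$. In that case $x^0$ is the fixed point of $C$ with the same coordinates of weight zero as $x$. The same holds for $x^\infty$, with ``positive'' in place of ``negative''.
\end{enumerate}
Indeed, $C$ is open and invariant, so it contains $x$ if it contains a limit of $x$. The rest follows from $f(t\cdot x)=t^nf(x)$.

Let $R$ be a test ring. Since $X$ is proper, $X(K)=X(R)$. Thus each $x\in X(K)$ has a \emph{reduction} $\ov x\in X(k)$. It lies in an open set $T$ exactly when $x\in T(R)$.

\begin{lm}[\bf The chain of reductions]\label{chain}
Let $x\in X(K)$. There are elements $\gamma_1>\dots>\gamma_m$ of $\Gamma$, with $m\ge0$, and fixed points
\[
p_0=\ov{x^0},\quad p_1,\quad\dots,\quad p_m=\ov{x^\infty}
\]
in $V(k)$, such that the following holds for $a\in K^\times$ and $y=\ov{a\cdot x}$:
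\begin{enumerate}
\item if $v(a)$ is none of the $\gamma_j$, then $y$ is one of the $p_j$;
\item if $v(a)=\gamma_j$, then $y^0=p_{j-1}$ and $y^\infty=p_j$.
\end{enumerate}
\end{lm}

\begin{proof}
For each coordinate $f$ of each chart containing $x$, put
\[
\ell_f(\gamma)=v(f(x))+n\gamma,
\]
where $n$ is the weight of $f$, and $\ell_f=+\infty$ if $f(x)=0$. Thus $v(f(a\cdot x))=\ell_f(v(a))$. Let $\gamma_1>\dots>\gamma_m$ be the zeros of the nonconstant functions $\ell_f$. Put $\gamma_0=+\infty$ and $\gamma_{m+1}=-\infty$.

Fix $j$ with $0\le j\le m$, and consider the nonempty open interval $I=(\gamma_{j+1},\gamma_j)$ of $\Gamma$. Choose $b\in K^\times$ with $v(b)\in I$, and a chart $C$ with $b\cdot x\in C(R)$. This chart contains $x$, and $\ell_f(v(b))\ge0$ for all its coordinates $f$. No nonconstant $\ell_f$ has a zero in $I$. So, for the coordinates of $C$,
\[
\ell_f\ge0\ \text{ if $f$ has weight zero},\qquad \ell_f>0\ \text{ on $I$ otherwise}.
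\]
Hence, for all $a$ with $v(a)\in I$, the reduction $y$ lies in $C$ and its coordinates of nonzero weight vanish. Its coordinates of weight zero are the residues of those of $x$. So $y$ is a fixed point independent of $a$, and we call it $p_j$. This proves (1).

Suppose that $j<m$ and that $v(a)$ is the lower end $\gamma_{j+1}$ of $I$. For the coordinates of $C$ we still have $\ell_f(v(a))\ge0$. The inequality is strict for those of negative weight, since for them $\ell_f$ is decreasing or infinite. Thus $y\in C$, and $y^0=p_j$ by $(*)$. In the same way, if $j>0$ and $v(a)$ is the upper end $\gamma_j$, then the coordinates of positive weight vanish at $y\in C$, and $y^\infty=p_j$. This proves (2).

Finally, let $j=0$. Then $I$ is unbounded above, and no decreasing affine function stays positive on it. So the coordinates of $C$ of negative weight vanish at $x$. By $(*)$, the point $x^0$ lies in $C$ and reduces to $p_0$. Symmetrically, $x^\infty$ reduces to $p_m$.
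\end{proof}

\begin{pr}[\bf One change of sign]\label{key}
Let $x\in X(K)$.
\begin{enumerate}
\item If $x$ lies in $Y_+$ (resp.\ $Y_-$), then so does $\ov x$.
\item If $x$ lies in $U$, then there is $\gamma\in\Gamma$ such that, for all $a\in K^\times$,
\[
\ov{a\cdot x}\in U\iff v(a)=\gamma .
\]
\end{enumerate}
\end{pr}

\begin{proof}
Give each fixed point the sign of the set $V_\pm$ that contains it. By Lemma~\ref{chain}(2) and admissibility, a minus sign is never followed by a plus sign in the sequence $p_0,\dots,p_m$. Since $V_+$ and $V_-$ are closed, $p_0$ has the sign of $x^0$, and $p_m$ has the sign of $x^\infty$.

(1) If $x\in Y_+$, then the last sign is plus, so all signs are plus. If $x\in Y_-$, then the first sign is minus, so all signs are minus. By Lemma~\ref{chain} with $a=1$, both limits of $\ov x$ are among the $p_j$.

(2) The sequence starts with plus and ends with minus. So there is exactly one $j$ with $p_{j-1}\in V_+$ and $p_j\in V_-$. As $U$ contains no fixed point, Lemma~\ref{chain} shows that $\gamma=\gamma_j$ has the required property.
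\end{proof}

\subsection{Closedness of \texorpdfstring{$Y_+$ and $Y_-$}{Y+ and Y-}}

Let $C=\Spec A$ be a chart. The ring of $V\cap C$ is a quotient of $A_0$. So the open and closed subset $V_+\cap C$ is cut out in $V\cap C$ by a single function $e\in A_0$. By $(*)$, the set $\{x:x^\infty\in V_+\cap C\}$ is the zero locus in $C$ of $e$ and of the coordinates of positive weight. Taking the union over the charts, we find that $Y_+$ is constructible. The same holds for $Y_-$.

Both sets are then closed by (V1) and Proposition~\ref{key}(1). This proves Theorem~\ref{main}(1). We also see that $U$ is constructible, and hence quasi-compact.

\subsection{Existence of the quotient}\label{existence}

The scheme $X\setminus V$ is covered by the finitely many invariant affine open sets $\{f\ne0\}\subseteq C$, where $C$ is a chart and $f$ is a coordinate of nonzero weight. Lemma~\ref{slice} applies to each of them, with $u=f$ or $u=f^{-1}$. Their quotients glue to a universal geometric quotient
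\[
\pi:X\setminus V\longrightarrow P .
\]
The scheme $P$ is covered by finitely many affine schemes $\Spec A_0$ of finite type over $S$. Their pairwise intersections are images of affine schemes, so they are quasi-compact. Thus $P$ is quasi-separated and of finite type over $S$.

The invariant quasi-compact open set $U\subseteq X\setminus V$ is the preimage of the quasi-compact open set $Q=\pi(U)$. So $Q=U/\Gm$ is a universal geometric quotient, quasi-separated and of finite type over $S$. This proves Theorem~\ref{main}(2).

\subsection{Universal closedness}\label{closed}

Let $R$ be a test ring and let $\xi\in Q(K)$. The fiber of $\pi$ over $\xi$ is the orbit of a point $x\in U(K)$. Let $\gamma$ be given by Proposition~\ref{key}(2), and choose $a\in K^\times$ with $v(a)=\gamma$. Then $a\cdot x\in U(R)$, and $\pi(a\cdot x)\in Q(R)$ extends $\xi$. By (V2), this proves Theorem~\ref{main}(3).

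\subsection{Separatedness}

Keep the notation of \S\ref{closed}, and let $q\in Q(R)$ be any extension of $\xi$. Since $R$ is local, $q$ factors through one of the open sets $\Spec A_0\subseteq P$ of \S\ref{existence}. Let $\Sigma$ be the corresponding slice. By Lemma~\ref{slice}(2), there is $b\in K^\times$ with $b\cdot x\in\Sigma(K)$.

The slice is finite over $\Spec A_0$ and $R$ is integrally closed. So $b\cdot x$ extends to an $R$-point of $\Sigma$ lying over $q$. This $R$-point lies in $\pi^{-1}(Q)=U$, and Proposition~\ref{key}(2) gives $v(b)=\gamma=v(a)$. Hence $b/a\in\Gm(R)$, and
\[
q=\pi(b\cdot x)=\pi(a\cdot x)\quad\text{in }Q(R).
\]
The extension of $\xi$ is therefore unique. By (V2), this proves Theorem~\ref{main}(4) and completes the proof of the theorem. \qed

\section{The quasi-projective case and projectivity}\label{consequences}

The first deduction below is Simpson's \cite[Thm.~11.2]{Si}. The second descends an ample line bundle, as in \cite[Prop.~3.2.2]{dC} and \cite[Thm.~2.8]{dCZ}, but does so by hand.

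\subsection{Proof of Theorem \ref{second}}\label{proof second}

We may assume that $S$ is affine. Let $L$ be the given line bundle. Finitely many sections of a power of $L$ define an immersion of $Z$ into a projective space over $S$. Their homogeneous components span a larger linear system, so they define an immersion $Z\to\PP^N_S$. It is equivariant for a diagonal action on $\PP^N_S$.

Let $X$ be the scheme-theoretic image. It is invariant and contains $Z$ as an open subscheme. The standard affine cover of $\PP^N_S$ shows that it satisfies Assumption~\ref{setup}. Put $V_+=W=V\cap Z$ and $V_-=V\setminus Z$. The first set is closed because $W$ is proper, and the second because $Z$ is open.

The set $X\setminus Z$ is closed and invariant, so it contains both limits of each of its points. By hypothesis, $Z$ contains the $0$-limit of each of its points. So $x^0\in V_-$ if and only if $x\notin Z$, and in that case $x^\infty\in V_-$. Thus the partition is admissible, and
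\[
X\setminus(Y_+\cup Y_-)=\{z\in Z:z^\infty\notin Z\}=U .
\]
Theorem~\ref{main} now applies. \qed

\subsection{Proof of Theorem \ref{third}}

Put $Q=U/\Gm$ and $Q'=U'/\Gm$. Both are proper over $S$, so $Q\to Q'$ is proper. As $Q'$ is noetherian, it suffices to find a line bundle on $Q$ that is ample relative to $Q'$.

Let $L$ be the given line bundle on $Z$. Consider an invariant open set with a homogeneous unit $u$ of weight $d>0$. If $s$ is a section of weight $e$ of a power of $L$ over this set, then $s^du^{-e}$ is an invariant section with the same zero set. Hence each point of $U$ has an invariant neighborhood on which a positive power of $L$ is trivialized by an invariant section. By quasi-compactness, one power $L^n$ works everywhere. The transition functions are invariant, so they define a line bundle $M$ on $Q$. The sections of $M^r$ are the invariant sections of $L^{nr}$.

Relative ampleness is local on $Q'$. So assume that $S$ is affine, and let $X\subseteq\PP^N_S$ be as in \S\ref{proof second}. Let $D\subseteq Q'$ be an affine open set, small enough that its preimage in $U'$ has a homogeneous unit of some weight $d>0$. Let $T$ be the preimage of $D$ in $U$, and let $u$ be the pullback of this unit to $T$.

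The ideal of forms vanishing on the invariant closed set $X\setminus T$ is graded by weight. So $T$ is a union of affine open sets $X_s$, where $s$ is a form of positive degree that is homogeneous of some weight $e$. Each $X_s/\Gm$ is affine by Lemma~\ref{slice}. It is also the nonvanishing locus in $T/\Gm$ of $(s^du^{-e})^n$, which is a section of a positive power of $M$. Hence $M$ is ample on $T/\Gm$, the preimage of $D$ in $Q$.

The last assertion holds because a composition of projective morphisms over a noetherian base is projective. \qed

\begin{rmk}
In \cite[Thm.~2.8]{dCZ}, the hypotheses on the fixed locus and on the $0$-limits of $Z'$ may be replaced by the surjectivity of $h$. As noted there, this is a special case. Indeed, $h(z^0)$ is the $0$-limit of $h(z)$. So, if $h$ is surjective, all $0$-limits exist in $Z'$, and the fixed locus of $Z'$ is the image of $W$ and is therefore proper.
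\end{rmk}

\end{document}
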